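\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,mathtools,amssymb,amsthm,microtype}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[Transversal Berge Hamilton cycles]{A short proof of the transversal Dirac theorem for Berge Hamilton cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen, Jin and Wei determined, for all $3\le r<n$, the minimum vertex
degree that forces a rainbow Berge Hamilton cycle in a system of $n$
$r$-graphs on $n$ vertices. We give a short proof of their theorem that
uses no external result. For identical layers it also proves the
Hamiltonicity theorem of Kostochka, Luo and McCourt.
\end{abstract}

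\maketitle

\begingroup
\small
\noindent\textit{2020 Mathematics Subject Classification.}\enspace
05C65, 05C45, 05C15.\par
\noindent\textit{Keywords.}\enspace
Berge Hamilton cycle, $r$-graph system, transversal, rotation, insertion.
\endgroup
\medskip

\section{Introduction}

By Dirac's theorem~\cite{Dirac}, minimum degree $n/2$ forces a Hamilton
cycle in a graph on $n\ge3$ vertices. Joos and Kim~\cite{JK}, answering a
question of Aharoni, showed that if $n$ graphs on the same $n$ vertices
all satisfy this bound, then a Hamilton cycle can be formed from one edge
of each. The same is now known under Ore's condition; see~\cite{LLWW}.

An \emph{$r$-graph system} $\mathcal H=(H_1,\ldots,H_n)$ consists of $n$
families of $r$-subsets of an $n$-set $V$. These families, the
\emph{layers}, may coincide, and $i$ is the \emph{colour} of $H_i$. We write
$\delta_1(H_i)$ for the least number of edges of $H_i$ through a vertex.
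A \emph{Berge path} $v_1h_1v_2\cdots h_{m-1}v_m$ has distinct vertices
$v_j$ and distinct edges $h_j\supseteq\{v_j,v_{j+1}\}$, its
\emph{representatives}. For $m\ge3$, one more edge $h_m\supseteq\{v_m,v_1\}$
makes it a \emph{Berge $m$-cycle}. Either is \emph{Hamilton} if $m=n$, and
\emph{rainbow} if there are distinct colours $c_j$ with $h_j\in H_{c_j}$.

Degree conditions for Berge cycles go back to Bermond, Germa, Heydemann
and Sotteau~\cite{BGHS}. For a single $r$-graph, the exact threshold for a
Berge Hamilton cycle was found by Coulson and Perarnau~\cite{CP} when
$r=o(\sqrt n)$, and by Kostochka, Luo and McCourt~\cite{KLM} in general.
Degree sequences and stability are treated in~\cite{Salia,WGZ}. With
$k=r-1$ and $t=\lfloor(n-1)/2\rfloor$, the threshold equals
\[
 D=\begin{cases}\binom tk+1,&r\le t,\\ r,&r>t.\end{cases}
\]
Chen, Jin and Wei~\cite{CJW} extended this to systems.

\begin{theorem}[\cite{CJW}]\label{thm:main}
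Let $3\le r<n$. Every $r$-graph system $(H_1,\ldots,H_n)$ on $n$ vertices
with $\delta_1(H_i)\ge D$ for all $i$ has a rainbow Berge Hamilton cycle.
For no pair $(n,r)$ can $D$ be replaced by $D-1$.
\end{theorem}

Sharpness follows by repeating an example from~\cite{KLM} in every layer.
For $r\le t$, cover $V$ by two complete $r$-graphs of order $t+1$; they
share at most one vertex. For $r>t$, take all but one of the $n$ intervals
of length $r$ in a cyclic order of $V$; there are too few edges. Both
examples have minimum degree $D-1$.

The proof in~\cite{CJW}, the only earlier one we know, has separate parts
for $n\le2r+2$, for $r=3$, for two intermediate ranges and for a list of
small orders. It uses a lifting lemma for shadow graphs, results on
rainbow paths and cycles in graph systems, bounds on the number of cliques
and a numerical table. We need none of these.

Dirac's count at the two ends of a path falls short by two in this problem.
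We recover the first unit, for all $n$ and $r$ at once, by combining
rotations with insertions of the last vertex (Lemma~\ref{lem:moves}). The
second comes from a statement about cycles omitting two vertices
(Proposition~\ref{prop:two}). In Section~\ref{sec:long} these two tools turn
a Hamilton path into an $(n-1)$-cycle. In Sections~\ref{sec:traces}
and~\ref{sec:three} they complete the proof. Two small configurations, with
$(n,r)=(8,3)$ and $(10,4)$, take a few lines each.

Several ingredients come from earlier work. Rotations are due to
P\'osa~\cite{Posa}, and their Berge versions appear in~\cite{KLM,Salia}.
Inserting vertices until one cannot be inserted is a known technique for
graphs; see Ainouche~\cite{Ainouche}. Maximizing the number of
representatives through an omitted vertex comes from~\cite{KLM}.
From~\cite{CJW} we take the parameter $\lambda$, the exclusions in
Lemmas~\ref{lem:few}(i) and~\ref{lem:traces}(i),(ii), and the path $Q(p,q)$.
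Our Lemma~\ref{lem:few}(ii) adapts part of their Lemma~6.2,
Proposition~\ref{prop:two} begins as their Lemma~3.1 does, and the last step
of Lemma~\ref{lem:moves} resembles their Lemmas~2.6 and~6.1.

\subsection{General notation}

From now on, paths and cycles in $\mathcal H$ are rainbow Berge paths and
cycles, with a fixed orientation and colouring. Let $Q$ be one. Its vertex
sequence is the \emph{core}, with vertex set $V(Q)$. Consecutive vertices
$u,v$ form a \emph{pair} $uv$ with \emph{tail} $u=v^-$ and \emph{head}
$v=u^+$. A pair is \emph{$y$-marked} if its representative contains $y$, and
$d_Q(y)$ counts the $y$-marked pairs. An edge is \emph{unused} if it is not a
representative of $Q$ in any colour, and a colour is \emph{free} if it does
not occur on $Q$. When we modify $Q$, a representative keeps its colour even
if it is moved to another pair.

Let $N_a(v)$ be the set of vertices other than $v$ that lie with $v$ in an
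unused edge of $H_a$. The degree condition gives
\begin{equation}\label{eq:degree}
 \binom{|N_a(v)|}{k}+d_Q(v)\ge D .
\end{equation}
An edge \emph{leaves} a set $W$ if it is not contained in $W$. Since
$D>\binom tk$,
\begin{equation}\label{eq:leave}
 \text{if $v\in W$ and $|W|\le t+1$, then every layer has an edge through $v$ leaving $W$.}
\end{equation}

\subsection{A maximal counterexample}\label{sec:standing}

For the rest of the paper, suppose that $\mathcal H$ satisfies the degree
condition, has no Hamilton cycle, and has as many edges as possible subject
to this. A system of complete layers has a Hamilton cycle, represented by
the cyclic intervals, so some layer is incomplete. Hence $r\le n-2$, $n\ge5$
and $t\ge2$. Adding an edge to that layer creates a Hamilton cycle, so
$\mathcal H$ has a Hamilton path.

Let $\lambda$ be the largest value of $d_C(w)$, where $C$ is an
$(n-1)$-cycle and $w$ is its omitted vertex. Put $\lambda=-1$ if there is no
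$(n-1)$-cycle. A path or cycle $Q$ omitting a specified vertex, always
called $w$, is \emph{rich} if $d_Q(w)>\lambda$. Thus
\begin{equation}\label{eq:none}
 \text{there is no Hamilton cycle and no rich $(n-1)$-cycle.}
\end{equation}

\section{Degree bounds and moves on Berge paths}

\subsection{Two counting bounds}

\begin{lemma}\label{lem:count}
Let $d,\kappa\ge0$ be integers with $\binom dk+\kappa\ge D$.
\begin{enumerate}
\item[(i)] If $d\le t-1$, then $\kappa\ge t$. Equality forces $d=t-1$ and
$r\le t$.
\item[(ii)] If $d\ge k$, then $2d+\kappa\ge2t+1$. Equality forces $r\le t$,
$\binom dk+\kappa=D$, and either $(d,\kappa)=(t,1)$ or
$(r,t,d,\kappa)=(3,3,2,3)$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (i), if $r>t$ then $\kappa\ge r>t$. Otherwise
$\kappa\ge D-\binom{t-1}k=\binom{t-1}{k-1}+1\ge t$, and the first inequality
is strict when $d<t-1$.

In (ii) we may assume $d\le t$. If $r>t$, then $d=k=t$ and
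$\kappa\ge r-1\ge2$. Let $r\le t$. For $j\ge k$ we have
$\binom{j+1}k-\binom jk=\binom j{k-1}\ge2$, with equality only for $j=k=2$.
Summing over $d\le j<t$ gives $\kappa\ge D-\binom dk\ge2(t-d)+1$ and the
cases of equality.
\end{proof}

\begin{lemma}\label{lem:cycle}
Let $A,B$ be nonempty sets of vertices of an ordinary cycle of length
$\ell$, and put $d=\min\{|A|,|B|\}$. Suppose that no edge has one end in $A$
and the other in $B$, and that at least $\kappa$ edges avoid $A\cup B$. Then
$2d+\kappa\le\ell$. If $A\ne B$, then $2d+\kappa\le\ell-2$.
\end{lemma}
\begin{proof}
Weight the vertices by $\mathbf 1_A+\mathbf 1_B$, and each edge by the sum of
the weights of its ends. Every edge has weight at most two. Let $\beta$ count
the nonempty sets among $A\setminus B$ and $B\setminus A$. Each of them has at
least two boundary edges, and these have weight one. Summing the edge weights
gives $|A|+|B|+\beta\le\ell-\kappa$. If $A\ne B$, then $\beta=2$, or
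$\beta=1$ and $|A|\ne|B|$.
\end{proof}

\subsection{Rotations and insertions}

Let $Q=v_1h_1\cdots h_{m-1}v_m$ be a path with last vertex $z=v_m$. Choose a
free colour $b$, the \emph{end colour}, and write $N(z)=N_b(z)$. Let $J$ be
the set of pairs with tail in $N(z)$, and $J'$ the set of $z$-marked pairs.
We use two moves.

A \emph{rotation} at $v_jv_{j+1}$ produces the core
$v_1,\ldots,v_j,z,v_{m-1},\ldots,v_{j+1}$. If the pair is in $J'$, this can be
done by moving $h_j$ to $v_jz$. If it is in $J$, it can be done by putting an
unused edge of $H_b$ on $v_jz$, which \emph{releases} $h_j$.

An \emph{insertion} at a pair $v_jv_{j+1}\in J\cap J'$ other than the last
produces the core $v_1,\ldots,v_j,z,v_{j+1},\ldots,v_{m-1}$. It puts an unused
edge of $H_b$ on $v_jz$, moves $h_j$ to $zv_{j+1}$ and releases $h_{m-1}$.

When an edge is released, its colour becomes the end colour. The symbols
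$z,N(z),J,J'$ always refer to the path under discussion. So after either move,
\begin{equation}\label{eq:release}
 \text{a released edge is contained in $N(z)\cup\{z\}$.}
\end{equation}

Fix a vertex $u$ of $Q$. A \emph{$u$-descendant} of $Q$ is obtained by a
possibly empty sequence of insertions at pairs before $u$ and rotations at
pairs after $u$, where no move is made from a path ending at $u$. A pair of
$Q$ before $u$ is \emph{blocked} if it lies in $J\cup J'$ in no
$u$-descendant. A pair before $u$ can be destroyed only by an insertion at
that pair, so blocked pairs survive in all $u$-descendants.

\begin{lemma}\label{lem:moves}
Suppose that every $u$-descendant of $Q$ has $z\ne u$ and
$N(z)\subseteq V(Q)$. Then at least $t+1$ pairs of $Q$ are not blocked.
\end{lemma}
\begin{proof}
Choose a $u$-descendant in which the set $P$ of vertices after $u$ is
smallest. Let $\mathcal F$ consist of the paths obtained from it by sequences
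of rotations after $u$. Call their pairs \emph{open} unless they are blocked,
and let $S$ be the set of open pairs before $u$. Suppose that the number
$|P|+|S|$ of open pairs is at most $t$. An insertion would shrink $P$, so
$J\cap J'\cap S=\varnothing$ throughout $\mathcal F$.

By \eqref{eq:degree} and Lemma~\ref{lem:count}(i), each path in $\mathcal F$
has $|J|\ge t$ or $|J'|\ge t$. Hence there are exactly $t$ open pairs, all in
$J\cup J'$. In particular, every vertex of $P$ is the last vertex of a path in
$\mathcal F$. Let $W$ consist of $P$, $u$ and the tails of the pairs in $S$.
Then $|W|=t+1$, and $N(z)\cup\{z\}\subseteq W$ throughout $\mathcal F$. By
\eqref{eq:release}, a pair after $u$ whose representative leaves $W$ is never
in $J$.

Take any path in $\mathcal F$. By \eqref{eq:leave}, some edge $g$ of the end
colour contains $z$ and leaves $W$. It must represent a pair in $J'$. Whether
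this pair lies in $S$ or after $u$, it is not in $J$. Thus $|J|\le t-1$, and
Lemma~\ref{lem:count}(i) gives
\[
 |J'|=t,\qquad |J|=t-1,\qquad r\le t .
\]
So throughout $\mathcal F$, the last vertex lies in the representatives of all
open pairs. Rotations after $u$ never release $g$, and therefore
$P\subseteq g$. Moreover $S\cap J=\varnothing$, so $S$ is empty or consists of
the pair of $g$. In the first case $|P|=t$ and $g$ has a vertex outside $W$.
In the second, $|P|=t-1$ and $g$ has two vertices outside $P$. Either way
$|g|\ge t+1>r$, a contradiction.
\end{proof}

\section{Berge cycles of length \texorpdfstring{$n-2$}{n-2}}

\subsection{Edges at an omitted vertex}

\begin{lemma}\label{lem:few}
Let $C$ be an $(n-1)$-cycle omitting $y$, or a rich $(n-2)$-cycle omitting $w$
and $y$. Let $Y^+$ consist of $y$ and the heads of the $y$-marked pairs, and
$Y^-$ of $y$ and their tails.
\begin{enumerate}
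\item[(i)] An unused edge of a free colour has at most one vertex in $Y^+$ and
at most one in $Y^-$.
\item[(ii)] We have $d_C(y)<D$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $uv,u'v'$ be $y$-marked. If such an edge contains $y,v$, replace $uv$ by
$uy,yv$. If it contains $v,v'$, replace $uv,u'v'$ by $uy,yu',vv'$. Both
changes add $y$ to $C$ and retain all representatives, contrary to
\eqref{eq:none}. Tails are symmetric, so (i) holds.

Suppose that $\kappa=d_C(y)\ge D$. Let $s$ be the length of $C$, and
$\mathcal E$ the set of unused edges in one free colour. As
$|\mathcal E|\ge nD/r-s$, we have $|\mathcal E|\ge n-s$, and
$|\mathcal E|\ge n-s+3$ if $n=2r+2$. Put $Z=V\setminus(Y^+\cup Y^-)$. If every
pair were $y$-marked, then $|Z|\le1$ and (i) would make $\mathcal E$ empty.
So the $y$-marked pairs form $c\ge1$ maximal runs, and $|Z|=n-1-\kappa-c$.
Now $n-1-D$ equals $r$ if $n=2r+2$, and is at most $r-1$ otherwise; for $r<t$
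it is at most $2t-\binom t2\le2$. By (i), an edge of $\mathcal E$ either has at
least $r-1$ vertices in $Z$, or consists of $r-2$ vertices of $Z$, the first
vertex of a run and the last vertex of a run. In particular, $|Z|\ge r-2$.

If $|Z|=r-2$, there are only $c^2$ such sets, and $c=1$, or $c=2$ and
$n=2r+2$. The bounds on $|\mathcal E|$ show that $s=n-1$ and that all $c^2$
sets lie in $\mathcal E$. One of them contains the pair following a run. Make
it the representative of that pair. The new cycle has the same $y$-marked
pairs, so all $c^2$ sets should again be unused, which is false.

Hence $|Z|=r-1$, $n=2r+2$, $\kappa=r+1$, $c=1$ and $|\mathcal E|\ge4$. The
description of $\mathcal E$ shows that each vertex of $Z$ lies in all but at
most one of its edges, while an inner vertex $v$ of the run lies in none
except possibly $Z\cup\{v\}$. There are $r$ inner vertices and
$(r+1)(r-1)<r^2$, so we can choose $v$ in at most $r-1$ representatives of the
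run. Its degree is at least $r+1$, so $v$ also lies in the representative of a
pair outside the run. That pair has an end in $Z$.

Replace $v$ by $y$ in the core, obtaining a cycle $C'$ with the same
representatives. By (i) for $C'$, we have $Z\cup\{v\}\notin\mathcal E$. Thus
$d_{C'}(v)\ge D$, and the preceding analysis applies to $C'$ and $v$. The
$v$-marked pairs therefore form one run of length $r+1$. At most $r-1$ of them
are $y$-marked, so two consecutive ones are not. Their common vertex lies in
$Z$, and hence in at least three edges of $\mathcal E$. It is also an inner
vertex of the $v$-marked run, and hence lies in at most one.
\end{proof}

\begin{proposition}\label{prop:two}
If $C$ is a rich $(n-2)$-cycle omitting $w$ and $y$, then $w\in N_a(y)$ for
each free colour $a$.
\end{proposition}
\begin{proof}
Suppose that $w\notin N_a(y)$, and let $b$ be the other free colour. Let
$\mathcal A$ and $\mathcal B$ be the sets of unused edges through $y$ in $H_a$
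and $H_b$. By Lemma~\ref{lem:few}, both are nonempty and their edges avoid the
ends of all $y$-marked pairs. If an edge of $\mathcal A\cap\mathcal B$ contains
a pair that is not $w$-marked, put it on that pair in colour $b$. This
increases $d_C(y)$ and preserves our assumptions on $C$ and $a$. So we may
assume that there is no such edge.

Put $A=N_a(y)$, $B=N_b(y)\setminus\{w\}$, $d=\min\{|A|,|B|\}$ and
$\kappa=d_C(y)$. Call a pair \emph{crossing} if one end is in $A$ and the other
in $B$. Every crossing pair is $w$-marked, since otherwise two distinct edges
insert $y$ there and give a rich $(n-1)$-cycle. Furthermore,
\begin{equation}\label{eq:tails}
 \parbox{0.82\textwidth}{if $uv\ne u'v'$ are $w$-marked, $u\in e\in\mathcal A$
 and $u'\in e'\in\mathcal B$, then $e=e'$; and likewise for heads.}
\end{equation}
Otherwise, replacing $uv,u'v'$ by $uy,yu',vw,wv'$ gives a Hamilton cycle.

\smallskip\noindent\emph{The vertex $w$ is not in $N_b(y)$.}
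Suppose it is. Then no $w$-marked pair has an end in $A$, or both $y$ and $w$
could be inserted there. So there is no crossing pair, and
Lemma~\ref{lem:cycle} applies. If $A=B$, then $2|N_a(y)|+\kappa\le2t$. If
$A\ne B$, then $2(d+1)+\kappa\le2t$, and one of $N_a(y),N_b(y)$ has at most
$d+1$ vertices. Both contradict \eqref{eq:degree} and
Lemma~\ref{lem:count}(ii).

Now Lemma~\ref{lem:count}(ii) gives $2d+\kappa\ge2t+1>n-2$. Hence some pair
$uv$ has $u\in A$, $v\in B$, and some pair $u'v'$ has $u'\in B$, $v'\in A$.

\smallskip\noindent\emph{There is only one crossing pair.}
Otherwise we can take $uv\ne u'v'$. By \eqref{eq:tails}, there are
$e,e'\in\mathcal A\cap\mathcal B$ with $u,u'\in e$ and $v,v'\in e'$. By
\eqref{eq:tails} again, $e$ is the only edge of $\mathcal A\cup\mathcal B$
containing a $w$-marked tail, and $e'$ is the only one containing a $w$-marked
head. Suppose that $\mathcal A\setminus\{e,e'\}$ and
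$\mathcal B\setminus\{e,e'\}$ are both nonempty. The two sets that they cover
on $C$ have no pair between them, and they avoid $uv$, $u'v'$ and the
$y$-marked pairs. Then Lemmas~\ref{lem:cycle} and~\ref{lem:count}(ii), with
$\kappa+2$ in place of $\kappa$, contradict each other. Therefore
$\kappa+|\{e,e'\}|\ge D$.

If $e=e'$, replace $uv,u'v'$ by $uu',vw,wv'$, with $e$ on $uu'$. This
$(n-1)$-cycle omits $y$ and contradicts Lemma~\ref{lem:few}(ii). Let
$e\ne e'$. A pair inside $e\cup e'$ is crossing, hence $w$-marked, so its head
is not in $e$ and its tail is not in $e'$. Thus $2k$ pairs meet $e$, and the
pairs with tails $v,v'$ are two more. None is $y$-marked, so
$2k+(\kappa+2)\le2t$. As $\kappa+2\ge D$, this contradicts
Lemma~\ref{lem:count}(ii).

\smallskip\noindent\emph{The cases of equality.}
Let $\pi$ be the crossing pair; both its ends lie in $A\cap B$. Subdivide
$\pi$ and apply Lemma~\ref{lem:cycle}. We get $2d+\kappa=2t+1=n-1$ and $A=B$.
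By Lemma~\ref{lem:count}(ii), $r\le t$, and both $\mathcal A$ and $\mathcal B$
consist of all $r$-subsets of $A\cup\{y\}$ through $y$.

First let $(r,t,d,\kappa)=(3,3,2,3)$. The core is $u,v,y_1,y_2,y_3,y_4$, where
$\pi=uv$ and the three pairs $y_iy_{i+1}$ are $y$-marked. Their triples avoid
$w$, so $\lambda<d_C(w)\le3$, and $w$ lies in an unused edge of $H_a$. Any such
edge avoids $y$. It also avoids the $w$-marked ends, as inserting $w$ would
give $\lambda\ge3$. By Lemma~\ref{lem:few}(i) it is $\{w,y_1,y_4\}$. Then only
$\pi$ is $w$-marked, and $w$ has degree at most two in $H_a$, a contradiction.

Now let $(d,\kappa)=(t,1)$. Exactly one pair avoids $A$, and its
representative $g$ contains $y$. Each vertex of $A$ lies in at least two edges
of $\mathcal A=\mathcal B$, so by \eqref{eq:tails} no pair meeting $A$ other
than $\pi$ is $w$-marked. Since $r\le t$, there is a vertex $z$ of $C$ outside
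$A\cup g$. Then $z^-,z^+\in A$. Let $c$ be the colour of $z^-z$, and call an
edge of $H_c$ through $z$ \emph{available} if it is unused or represents
$z^-z$.

Let $uv\ne z^-z$ be any pair with $u\in A$ or with representative $g$. Replace
$z^-z,uv$ by $z^-y,yu$, using edges of $\mathcal A$ and $\mathcal B$, or an
edge of $\mathcal A$ and $g$. This gives a path on $V\setminus\{w\}$ with ends
$z$ and $v$. By \eqref{eq:none}:
\begin{itemize}
\item if $u\in A$, the representative of $uv$ avoids $z$;
\item if $v\notin A$, no available edge contains $v$;
\item no available edge contains $w$, as we see by taking $uv=\pi$.
\end{itemize}
Nor does an available edge contain $y$, or we could insert $y$ at $z^-z$. So
all available edges lie in $A\cup\{z\}$. Reversing $C$ shows that the
representative of $zz^+$ also lies in $A\cup\{z\}$, and that no other pair with
head in $A$ is $z$-marked. As $z\notin g$, no edge of $H_c$ through $z$ leaves
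$A\cup\{z\}$. This contradicts \eqref{eq:leave}.
\end{proof}

\subsection{Blocked pairs on a rich path}

Let $Q$ be a rich path on $V\setminus\{w\}$ from $x$ to $z$. It has two free
colours. Reserve one, $a$, for $x$, and make the other the end colour. Let $I$
be the set of pairs with head in $N_a(x)$, and $I'$ the set of $x$-marked
pairs. Replacing a pair $uv$ by $uz,xv$ closes the core into a cycle, so
\eqref{eq:none} gives
\begin{equation}\label{eq:dirac}
 I\cap J'=I'\cap J=\varnothing,\qquad\text{every pair in $I\cap J$ is $w$-marked.}
\end{equation}
For the last assertion, note that the first pair lies in $I'$. Hence
$x\notin N(z)$, and the two new edges are distinct.

Call $Q$ \emph{tied} if $w\in N_a(x)$, or if a $w$-marked pair $\varphi\in I$
has been specified. In the first case all pairs are \emph{late}; in the second,
the pairs after $\varphi$ are. Let $u_0$ be the head of the last pair in
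$I\cup I'$.

\begin{lemma}\label{lem:tied}
Let $Q$ be tied, and let $u$ be $u_0$ or a later vertex.
\begin{enumerate}
\item[(i)] All $u$-descendants have the same sets $I,I'$. They, and the paths
obtained from them by one rotation at a late pair, satisfy $w\notin N(z)$ and
have the same representatives through $x$ and through $w$ as $Q$.
\item[(ii)] No $u_0$-descendant ends at $u_0$. If no $u$-descendant ends at
$u$, then at most $n-t-3\le t-1$ pairs are blocked.
\item[(iii)] A pair in $I$ is blocked if it is late or not $w$-marked. A late
pair is blocked if the next pair lies in $I'$, or lies in $I$ and is not
$w$-marked.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), first consider any path $Q'$ on $V\setminus\{w\}$ that starts at $x$,
has $a$ reserved, has the same representatives through $x$ as $Q$, retains
$\varphi$ if one is specified, and satisfies $d_{Q'}(w)\ge\lambda$. We claim
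that $w\notin N(z)$. An unused edge of the end colour through $z$ and $w$ must
avoid $x$, or it closes a rich $(n-1)$-cycle. If $w\in N_a(x)$, adding $zw,wx$
now gives a Hamilton cycle. If $\varphi=vv'$, so does replacing $\varphi$ by
$vw,wz,xv'$. This proves the claim.

We proceed by induction. Let a $u$-descendant satisfy (i), and apply a
permitted insertion or a rotation at a late pair. A new edge avoids $x$ and
$w$. A released edge avoids $x$: for a rotation by \eqref{eq:dirac}, and for an
insertion because the last pair lies after $u$. By \eqref{eq:dirac}, no
insertion occurs at a pair in $I\cup I'$. So the claim applies to the new
path, and by \eqref{eq:release} a released edge avoids $w$ too. In a
$u$-descendant all pairs of $I\cup I'$ survive, since they lie before $u$.

Suppose that a path in (i) has an $x$-marked last pair $vz$. Moving its
representative to $vx$ gives a rich $(n-2)$-cycle omitting $w$ and $z$. The end
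colour is free and $w\notin N(z)$, contrary to Proposition~\ref{prop:two}. The
same contradiction arises if $v\in N_a(x)$ and $vz$ is not $w$-marked: close
with an unused edge of $H_a$ instead.

The last pair of a $u_0$-descendant is thus not in $I'$, and by
\eqref{eq:dirac} not in $I$. So the descendant does not end at $u_0$. The rest
of (ii) is Lemma~\ref{lem:moves}, as $Q$ has $n-2$ pairs.

By (i), a late $w$-marked pair is never in $J$. Together with \eqref{eq:dirac}
this gives the first assertion of (iii). For the second, a rotation at the
late pair would produce one of the two paths just excluded.
\end{proof}

\section{Berge cycles of length \texorpdfstring{$n-1$}{n-1}}\label{sec:long}

\begin{proposition}\label{prop:long}
The system $\mathcal H$ has an $(n-1)$-cycle.
\end{proposition}
\begin{proof}
Suppose not, so that $\lambda=-1$. Consider any Hamilton path
$v_0h_0v_1\cdots h_{n-2}v_{n-1}$, and refer to $v_jv_{j+1}$ as pair $j$. Delete
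$w=v_0$ and reserve the colour $a$ of $h_0$ for $x=v_1$. The remaining path $Q$
is rich and tied, and all its pairs are late. Take $u=u_0$ until further
notice.

By Lemma~\ref{lem:tied}(iii), every pair in $I$ is blocked. So is every $j\ge1$
with $j+1\in I\cup I'$. This also follows from that lemma, unless
$w\in h_{j+1}$. In that case, after a rotation at $j$ we could replace the last
vertex by $w$ and close an $(n-1)$-cycle with $h_0$.

At most $n-t-3\le t-1$ pairs are blocked. If $|N_a(x)|\ge t$, then $I$ is the
whole blocked set, so $I=\{1,\ldots,t-1\}$. Otherwise $|I'|\ge t$ by
Lemma~\ref{lem:count}(i). Then $|I'|=t$, the blocked set is
$\{j\ge1:j+1\in I'\}$, and consequently $I\subseteq I'$. Here the case of
equality in Lemma~\ref{lem:count}(i) gives $|I|=t-2\ge1$. Since $1\in I'$, in
both cases
\begin{equation}\label{eq:both}
 n=2t+2,\qquad I\cap I'\ne\varnothing .
\end{equation}

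\smallskip\noindent\emph{A pair $j\ge1$ with $j+2\in I'$ is blocked.}
Otherwise rotate a descendant at $j$ and restore $h_0$. This gives a Hamilton
path $R$ with core $w,x,\ldots,v_{j+3},v_{j+2},y$, where $y=v_{j+1}$. Apply
\eqref{eq:both} to the reverse of $R$. It shows that, once $y$ is deleted, we
can use the colour of $v_{j+2}y$ to release $h_{j+2}$, either by inserting
$v_{j+2}$ or by a rotation at $v_{j+3}v_{j+2}$. By \eqref{eq:dirac}, the move
is not made at $wx$. Since $x\in h_{j+2}$, we can now delete $w$ and close an
$(n-2)$-cycle with $h_{j+2}$. By Proposition~\ref{prop:two}, the colour that is
free on $R$ has an unused edge through $w$ and $y$. This edge is unused on $R$,
or is the first or last representative of $R$. It therefore closes a cycle of
length $n$ or $n-1$, a contradiction.

It follows that in the second case too, the blocked pairs are $1,\ldots,t-1$.
Each of them lies in $I$ or immediately precedes a pair in $I'$, so they remain
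blocked for every later choice of $u$. Put $F=\{v_0,\ldots,v_t\}$. Every
Hamilton path thus satisfies
\begin{equation}\label{eq:halves}
 N_a(x)\subseteq F,\qquad x\notin h_j\ \ (j>t),\qquad
 z\notin h_j\ \text{ and }\ v_j\notin N(z)\ \ (j<t).
\end{equation}

\smallskip\noindent\emph{The middle representative.}
Every $u\notin F$ can be made the last vertex by moves at pairs of index at
least $t$. Indeed, $u$ does not precede $u_0$. If no $u$-descendant ends at
$u$, then the pair with head $u$ is not blocked, by Lemma~\ref{lem:tied}(ii),
and we can rotate some $u$-descendant there. These moves fix
$h_0,\ldots,h_{t-1}$, so \eqref{eq:halves} shows that these edges lie in $F$.
In particular, $r\le t+1$. By symmetry, $h_j\subseteq V\setminus F$ for $j>t$.

Now \eqref{eq:leave} for $x$ and $F$ gives $x\in h_t$. By \eqref{eq:dirac},
pair $t$ is not in $J$, so $N(z)\subseteq V\setminus F$. Then \eqref{eq:leave}
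for $z$ and $V\setminus F$ gives $z\in h_t$. These conclusions hold for every
Hamilton path. As pair $t$ is never in $J$, the moves above keep $h_t$ as the
middle representative. Hence $h_t$ contains $V\setminus F$ as well as $v_t$,
and $r\ge t+2$. This is a contradiction.
\end{proof}

\section{Traces at the omitted vertex}\label{sec:traces}

By Proposition~\ref{prop:long} we can fix an $(n-1)$-cycle $C$ omitting $w$ with
$d_C(w)=\lambda$. From now on \emph{marked} means $w$-marked, and $v^\pm$,
marked heads and marked tails refer to $C$. Write $h(v)$ and $c(v)$ for the
representative and colour of $vv^+$.

A \emph{trace} is a set $f\setminus\{w\}$, where $f$ is an unused edge of the
free colour through $w$. There are at least $D-\lambda$ traces, and
$D-\lambda\ge1$ by Lemma~\ref{lem:few}(ii). Let $U$ be their union, and let
$\Gamma$ be the graph on $U$ in which vertices of a common trace are adjacent.
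For $p\in U$, let $T_p$ be the set $N_{c(p)}(p^+)$ for the path obtained from
$C$ by deleting $pp^+$. Thus $h(p)\subseteq T_p\cup\{p^+\}$.

\begin{lemma}\label{lem:traces}
The following hold for either orientation of $C$.
\begin{enumerate}
\item[(i)] No marked pair meets $U$.
\item[(ii)] For $p\in U$, the set $T_p$ contains neither $w$, nor a marked head,
nor a vertex $q^+$ with $pq\in E(\Gamma)$.
\item[(iii)] Adjacent vertices of $\Gamma$ have distance at least three along $C$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from Lemma~\ref{lem:few}(i). No trace contains a pair of $C$,
since putting its edge on that pair would give a rich cycle. Let $f$ be the edge
of a trace containing $p$; it avoids $p^+$. If $w\in T_p$, replace $pp^+$ by
$pw,wp^+$. If $uv$ is marked and $v\in T_p$, replace $pp^+,uv$ by $pw,wu,p^+v$.
If $q\in f$ and $q^+\in T_p$, replace $pp^+,qq^+$ by $pq,p^+q^+$. In each case
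$f$ represents the first new pair, and the result contradicts \eqref{eq:none}.
This proves (ii).

If $f$ contains $q=p^{++}$, put it on $pq$. We get a rich $(n-2)$-cycle omitting
$w$ and $p^+$, on which $c(p)$ is free. As $w\notin T_p$ and $w\notin h(p^+)$,
this contradicts Proposition~\ref{prop:two}.
\end{proof}

Let $p,q$ be distinct vertices of the trace of $f$. Delete $pp^+$ and $qq^+$ from
$C$ and put $f$ on $qp$. This gives a rich path $Q(p,q)$ with core
\[
 x=p^+,\ \ldots,\ q^-,\ q,\ p,\ p^-,\ \ldots,\ q^+=z .
\]
Reserve $a=c(p)$ for $x$. By Lemma~\ref{lem:traces}, $N_a(x)=T_p$ and
$N(z)=T_q$. Since $p\in T_p$, the path is tied by $\varphi=qp$. The pairs before
$\varphi$ are oriented as on $C$, so those in $I$ are not marked.
Lemma~\ref{lem:tied}(iii) therefore shows that
\begin{equation}\label{eq:Iblocked}
 \text{all $|T_p|-1$ pairs in $I\setminus\{\varphi\}$ are blocked.}
\end{equation}
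Each $(n-2)$-cycle constructed below retains $f$ and all marked representatives
of $C$. So it is rich, and its unused edges through $w$ are unused on $C$ and
differ from $f$.

\begin{proposition}\label{prop:four}
We have $r=3$ and $t\ge3$.
\end{proposition}
\begin{proof}
Lemma~\ref{lem:traces}(iii) gives $3k\le n-1\le2t+1$. This excludes $r>t$, and
it excludes $r=t\ge4$ except for $(n,r)=(10,4)$. In that case only three sets can
be traces, and every pair meets two of them. If $\lambda>0$, there is just one
trace and it meets six pairs, so $\lambda\le3$. Whether or not $\lambda=0$, there
are fewer than $5-\lambda=D-\lambda$ traces.

It remains to exclude $4\le r<t$. Let $p,o,q$ be vertices of a trace in this
cyclic order, and put $Q=Q(p,q)$ and $u=u_0$. By \eqref{eq:dirac},
\[
 d_Q(x)+|T_q|\le2t,\qquad d_Q(z)+|T_p|\le2t .
\]
If $|T_p|\le t-1$, then \eqref{eq:degree} gives
$d_Q(x)\ge1+\binom{t-1}{k-1}\ge t+2$. Hence $|T_q|\le t-2$ and
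$d_Q(z)\ge1+\binom{t-1}{k-1}+\binom{t-2}{k-1}\ge2t$, although $T_p$ is nonempty.
So $|T_p|\ge t$. By \eqref{eq:Iblocked} and Lemma~\ref{lem:tied}(ii), it suffices
to find one blocked pair outside $I$.

Put $y=o^+$. The pairs $oy$ and $yy^+$ precede $\varphi$. Take a descendant in
which both survive. Delete $oy$, move $f$ to $qo$ and restore $h(p)$ on $xp$.
This gives a rich path with core
\[
 y,\ y^+,\ \ldots,\ q,\ o,\ \ldots,\ x,\ p,\ \ldots,\ z ,
\]
on which $c(o)$ and the end colour are free. It cannot be closed, so in the
descendant $y\notin N(z)$ and $z\notin h(o)$. Also $z\notin h(y)$. Otherwise
$h(y)$ closes an $(n-2)$-cycle omitting $y$, and Proposition~\ref{prop:two} gives
$w\in T_o$. Thus neither pair lies in $J'$, so both survive in all descendants,
and $yy^+$ is blocked.

We are done unless $yy^+\in I$. In that case neither pair is marked. If $oy\in J$
in a descendant, replacing $oy,yy^+$ by $oz,xy^+$ gives an $(n-2)$-cycle omitting
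$y$ on which $c(o)$ is free, and again $w\in T_o$. So $oy$ is blocked. It is not
in $I$, because $o^+\notin T_p$.
\end{proof}

\section{Systems of triples}\label{sec:three}

Now $r=3$ and $t\ge3$, and the traces are the edges of $\Gamma$. Each
representative has one \emph{third vertex} outside its pair.

\begin{lemma}\label{lem:maxdeg}
Every $p\in U$ satisfies $d_\Gamma(p)\le t-\lambda$.
\end{lemma}
\begin{proof}
Put $x=p^+$ and delete $px$ from $C$. Let $O$ be the set of remaining pairs that
are not marked and whose tails are not adjacent to $p$ in $\Gamma$. Then
$|O|=n-2-\lambda-d_\Gamma(p)$, so it suffices to show that $|O|\ge t$. By
Lemma~\ref{lem:traces}(ii), $T_p$ consists of heads of pairs in $O$, and every
remaining $x$-marked pair lies in $O$, except for $xx^+$ if it is marked. If
$|O|\le t-1$, then Lemma~\ref{lem:count}(i) shows that $xx^+$ is marked and that
all pairs in $O$ are $x$-marked. Since $p\in T_p$, these include $p^-p$. So
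$h(p^-)$ contains the marked tail $x$, contrary to Lemma~\ref{lem:traces}(ii) for
the reverse orientation.
\end{proof}

\begin{lemma}\label{lem:small}
We have $|U|\le t$.
\end{lemma}
\begin{proof}
We claim that if $p$ and $x=p^+$ both lie in $U$, then $x$ is the third vertex of
$h(y)$ for some marked head $y$. Given this, at most $\lambda$ pairs of $C$ lie
inside $U$, so at least $2|U|-\lambda$ pairs meet $U$. None of these is marked,
and hence $2|U|\le n-1$, as required.

Suppose that the claim fails for $p$. Choose $pq\in E(\Gamma)$ and put
$Q=Q(p,q)$. Its first representative is $h(x)$. Since $x\in U$, the third vertex
$y_0$ of $h(x)$ is neither $w$ nor a marked head. Let $u$ be the later of $u_0$
and $y_0$ on $Q$. No path obtained from $Q$ by moves that retain the first pair
and all marked representatives ends at $y_0$. Otherwise $h(x)$ closes an
$(n-2)$-cycle omitting $x$, and Proposition~\ref{prop:two} gives $w\in T_p$. So
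by Lemma~\ref{lem:tied}(ii), at most $t-1$ pairs are blocked.

By \eqref{eq:leave}, the edges of $H_a$ through $x$ cover at least $t+1$ other
vertices. These exclude $w$, because $w\notin T_p\cup h(x)$ and $x$ is the third
vertex of every other representative containing it. Thus at least $t$ pairs
$\pi\ne\varphi$ of $Q$ have a covered head $y$. We show that all of them are
blocked. If $y\in T_p$, this is \eqref{eq:Iblocked}. Otherwise $y$ lies in a
representative through $x$, and there are three cases.

\smallskip\noindent\emph{Case 1: $\pi\in I'$.}
By \eqref{eq:dirac}, $\pi$ is never in $J$. The third vertex of its
representative is $x$ or $y_0$, so it is never in $J'$.

\smallskip\noindent\emph{Case 2: $y=y_0$.}
As $y_0$ is not a marked head, $\pi$ is late or not marked. Rotating a descendant
at $\pi$ would retain all marked representatives and give a path ending at $y_0$,
which we have excluded.

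\smallskip\noindent\emph{Case 3: the pair after $\pi$ lies in $I'$.}
If $\pi$ is late, apply Lemma~\ref{lem:tied}(iii). Otherwise both pairs precede
$\varphi$, and $x$ is the third vertex of $h(y)$. As the claim fails, $\pi$ is
not marked. Suppose that a descendant can be rotated at $\pi$. Do so, and move
$h(y)$ to $y^+x$. This gives an $(n-2)$-cycle omitting $y$ on which $a$ is free.
By Proposition~\ref{prop:two}, an unused edge $e\in H_a$ contains $y$ and $w$.
Return to $C$ and replace $px,yy^+$ by $pw,wy,xy^+$, represented by $f,e,h(y)$.
This is a Hamilton cycle, contrary to \eqref{eq:none}.

\smallskip
So at least $t$ pairs are blocked, and this contradiction proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Sharpness was shown in the introduction. If the first assertion fails, choose
$\mathcal H$ as in Section~\ref{sec:standing} and $C$ as in
Section~\ref{sec:traces}. Proposition~\ref{prop:four} gives $r=3$ and $t\ge3$.
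By Lemmas~\ref{lem:maxdeg} and~\ref{lem:small},
\[
 \binom t2+1-\lambda\le|E(\Gamma)|\le\frac{t(t-\lambda)}2 .
\]
This rearranges to $(\lambda-1)(t-2)\le0$, so $\lambda\le1$. Then $\Gamma$ has at
least $\binom t2$ edges on at most $t$ vertices, and is complete of order $t$.
Lemma~\ref{lem:traces}(iii) now gives $3t\le n-1\le2t+1$, a contradiction.
\end{proof}

\section*{Declaration of generative AI use}
The proofs and the text were produced by an AI system. They have not been checked
by computer.

\end{document}
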